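# The Yamabe conjecture fails on manifolds with bounded geometry and positive scalar curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A manifold of bounded geometry with uniformly negative scalar curvature is conformal to a complete manifold of constant scalar curvature. We prove that the corresponding statement for positive scalar curvature is false in every dimension $m\ge7$. Every open manifold that admits a metric of bounded geometry and uniformly positive scalar curvature also admits one whose conformal class contains no complete metric of constant scalar curvature, of any sign. The scalar curvature of these examples can be arbitrarily pinched, because the approximate Yamabe problem is always solvable in this class. In the appendix we construct a counterexample with positive sectional curvature.

**Contents**

1. Introduction and statement of the main results
2. Manifolds of bounded geometry and ridge metrics
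3. Conformal metrics with almost constant scalar curvature
4. Elliptic estimates and bubbles
5. Approximate dilations
6. Isolated bubbles
7. Uniform estimates along a ridge
8. Non-existence of complete solutions
9. Appendix: The Yamabe problem on convex hypersurfaces

## 1. Introduction and statement of the main results

Every conformal class on a closed manifold contains a metric of constant scalar curvature, by the work of Yamabe [Yam60], Trudinger [Tru68], Aubin [Aub76] and Schoen [Sch84]. The non-compact version of the problem, raised by Yau [Yau82] and Kazdan [Kaz85], asks for a *complete* conformal metric of constant scalar curvature. Jin [Jin88] showed that some hypothesis is needed, by puncturing a closed manifold of negative scalar curvature. The conformal classes obtained in this way contain no metric of positive scalar curvature.

Uniformly negative scalar curvature is a sufficient hypothesis, by Aviles and McOwen [AvMc88]. Caldeira, Hartmann and Vertman [CHV21] gave a parabolic proof for manifolds with bounded geometry. They use the normalized Yamabe flow
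$$\partial_tg(t)=\big(\rho(t)-\operatorname{scal}(g(t))\big)g(t),\tag{1.1}$$
where, following Suárez-Serrato and Tapie [SSTa12], $\rho(t)$ is the supremum or the infimum of the scalar curvature. Their limit is uniformly equivalent to the initial metric, and hence complete.

The positive case is much less understood. Große [Gro13] and Wei [Wei19] solve the Yamabe equation under conditions on the Yamabe constant, but their metrics need not be complete. Complete solutions have been constructed on complements of points and submanifolds by Schoen [Sch88], Mazzeo and Pacard [MaPa96], and recently Chen and Ma [ChMa26]. In the other direction, Zhang [Zha97] found complete manifolds of positive scalar curvature with no conformal metric of constant *positive* scalar curvature. The same conclusion holds on complete non-Euclidean Ricci-flat manifolds [CFP24, Rig26]. These results concern only one sign of the constant, and a Ricci-flat metric is itself a solution of the problem.

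In this paper we show that the Yamabe problem can be unsolvable, for all three signs at once, on manifolds with bounded geometry and uniformly positive scalar curvature, and also on manifolds with positive sectional curvature. To our knowledge no counterexample was known in either class.

### 1.1. The equation for the conformal factor

Let $m=\dim M\ge3$ and let $\Delta_g$ be the negative Laplace–Beltrami operator. Put
$$p=\frac{m+2}{m-2},\qquad c_m=\frac{m-2}{4(m-1)},\qquad L_g=-\Delta_g+c_m\operatorname{scal}(g).$$
The metric $\tilde g=u^{4/(m-2)}g$ has scalar curvature $S$ if and only if
$$L_gu=c_mS\,u^p.\tag{1.2}$$
We also write $\tilde g=v^{-2}g$ with $v=u^{-2/(m-2)}$. Manifolds are connected and have no boundary.

### 1.2. Outline of the paper and main results

In §2 we introduce *ridge metrics*. They are modelled on a hypersurface with a shallow convex crease along a ray, smoothed at a scale that shrinks rapidly towards infinity. In §3 we solve the positive Yamabe problem up to an arbitrarily small error.

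**Theorem 1.1.** *Let $(M,g)$ have bounded geometry, dimension $m\ge3$ and $\inf\operatorname{scal}(g)>0$. For every $\varepsilon>0$ there is a conformal metric $g_1$ of bounded geometry, uniformly equivalent to $g$, with $1\le\operatorname{scal}(g_1)\le1+\varepsilon$.*

The curvature of a ridge forces solutions of (1.2) to be very small on its axis, unless they form bubbles nearby. In §§4–7 we exclude bubbles. The ridge is designed so that a bubble at any position and scale would lower its energy by expanding. In §8 we conclude that the axis has finite length in every conformal metric of constant scalar curvature. This gives our main result, which shows that Theorem 1.1 is false for $\varepsilon=0$.

**Theorem 1.2.** *Let $M$ be an open manifold of dimension $m\ge7$ that carries a metric of bounded geometry and uniformly positive scalar curvature, for instance $\mathbb R^m$. For every $\varepsilon>0$ there is a metric $g_1$ of bounded geometry on $M$ with*
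$$1\le\operatorname{scal}(g_1)\le1+\varepsilon$$
*whose conformal class contains no complete metric of constant scalar curvature.*

The obstruction can be inserted into any metric of bounded geometry.

**Theorem 1.3.** *Let $(M,g_0)$ be open, of bounded geometry and of dimension $m\ge7$. For every $\varepsilon>0$ there is a smooth metric $g$ with $g_0\le g\le(1+\varepsilon)g_0$ and $\operatorname{scal}(g)\ge\operatorname{scal}(g_0)-\varepsilon$ whose conformal class contains no complete metric of constant scalar curvature.*

Since (1.1) preserves the conformal class, the convergence theorem of [CHV21] has no positive counterpart.

**Corollary 1.4.** *Let $g(t)$ solve (1.1) for any normalization $\rho$, with initial metric $g_1$ from Theorem 1.2. No sequence $g(t_j)$ converges, even pointwise, to a complete smooth metric of constant scalar curvature.*

Our proof of non-existence does not cover dimensions $3\le m\le6$. It uses the convergence of a weighted curvature integral that requires $m>6$.

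Several ingredients come from earlier work. That a curve can be shortened drastically under a lower scalar curvature bound was discovered by Lee, Naber and Neumayer [LNN23], see also Kazaras and Xu [KaXu23]. The blow-up analysis follows Schoen's scheme for Yamabe compactness, as developed in [LiZhu99, LiZha05, Mar05, KMS09]. The Weyl tensor obstructs bubbling at smooth points in [LiZha05, Mar05], and the second variation at the round sphere is used in [Bre07, KMS09]. We also use Obata's identity [Oba71]. The new point is a shortening of the axis for which bubbles are excluded at all scales, including those at which the curvature is unbounded.

### Appendix on convex hypersurfaces

A ridge can also be placed on a convex hypersurface.

**Theorem 1.5.** *For $m\ge7$ there is a smooth complete hypersurface in $\mathbb R^{m+1}$, diffeomorphic to $\mathbb R^m$, with positive sectional curvature and uniformly positive scalar curvature, whose conformal class contains no complete metric of constant scalar curvature.*

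## 2. Manifolds of bounded geometry and ridge metrics

**Definition 2.1.** A complete manifold has *bounded geometry* if its injectivity radius is bounded below by a positive constant, and the curvature tensor and each of its covariant derivatives are bounded.

This is stronger than the condition in [CHV21], so our examples belong to the class studied there. Except in §3 we assume $m\ge7$. The letters $c,C$ denote positive constants, and $\langle y\rangle=(1+|y|^2)^{1/2}$.

### 2.1. The profile

We write $z=(s,x)\in\mathbb R\times\mathbb R^{m-1}$, denote the Euclidean metric by $g_E$, and call $\{x=0\}$ the *axis*. Put
$$r^2=\langle Qx,x\rangle,\qquad Q=\operatorname{diag}(2,2,1,\dots,1).$$
Fix a smooth nondecreasing function $\chi$ on $[0,\infty)$ with $\chi(\xi)=\xi$ for $\xi\le\frac12$ and $\chi(\xi)=1$ for $\xi\ge1$. Let $\Xi(\xi)=\int_0^\xi\chi$. For $s\ge2$ and $0<r<1$ define
$$\Theta=s^{20}\,\Xi\big(s^{-20}\log\tfrac1r\big),\qquad\theta=s^{-4}e^{-\Theta},\qquad F=\int_0^r\theta(s,r')\,dr',$$
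$$\kappa=\theta/r,\qquad b=r\partial_r\log\theta=\chi\big(s^{-20}\log\tfrac1r\big)\in[0,1].$$
As functions of $r$, the slope $\theta$ is nondecreasing, while $\kappa$ and $b$ are nonincreasing. For $r\le\ell(s):=e^{-s^{20}}$ we have $b=1$. There $\kappa$ depends only on $s$ and $F=\kappa r^2/2$, so $F$ is smooth across the axis. It is convex in $x$, since
$$\partial_x^2F=\kappa\big(Q-(1-b)\,\partial r\otimes\partial r\big)\ge0.\tag{2.1}$$
We use the regularized distance $r_*=(|x|^2+\ell^2)^{1/2}$, which is comparable to $\max\{r,\ell\}$.

**Lemma 2.2.** *We have $\kappa r_*\le Cs^{-4}$, $\ |\partial_s\log\kappa|+|\partial_s\log r_*|\le Cs^{19}$, and*
$$|\partial_s^i\partial_x^kF|\le C_{i,k}\min\{s^{19i}\kappa r_*,\ s^{-4}\}\,r_*^{1-k}.\tag{2.2}$$
*For fixed $K\ge1$ and large $s$,*
$$\kappa\ge\frac{e^{Ks}}{2s^4}\ \text{ and }\ b\ge s^{-19}\ \text{ if }r\le e^{-Ks},\qquad\int_0^{e^{-Ks}}\theta^2\,\frac{dr}r\ge\frac{s^2}6.\tag{2.3}$$

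*Proof.* For $i\ge1$ the function $(1-\xi\partial_\xi)^i\Xi$ is $O(\xi^2)$ near zero and constant for $\xi\ge1$. Hence $|(s\partial_s)^i\Theta|\le C\min\{\Theta,s^{20}\}$. For $k\ge1$ and $i\ge0$, the derivative $(r\partial_r)^k(s\partial_s)^i\Theta$ is bounded. Since $(1+\Theta)^ie^{-\Theta}$ is bounded, we obtain
$$|\partial_s^i(r\partial_r)^k\theta|\le C\min\{s^{19i}\theta,\ s^{-4}\}.$$
The first three estimates follow, using the monotonicity of $\theta$ for $r\ge\ell$ and the formula $F=\kappa r^2/2$ for $r\le\ell$.

For $0<\tau\le s^{20}/2$ and $r=e^{-\tau}$ we have $\theta^2=s^{-8}e^{-\tau^2/s^{20}}$ and $b=\tau s^{-20}$. Taking $\tau=Ks$ gives the pointwise bounds in (2.3). Integrating over $s^{10}/2\le\tau\le s^{10}$ gives the integral bound. ∎

### 2.2. Ridges and their curvature

Let $\mathcal U=\{s>s_0,\ r<r_0\}$ and $\mathcal U_K=\mathcal U\cap\{r\le e^{-Ks}\}$.

**Definition 2.3.** A metric $g$ on $M$ *has a ridge* if there is a coordinate chart $\mathcal U$ whose axis leaves every compact subset of $M$ as $s\to\infty$, and in which, for all $k\ge0$,
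$$|\partial^k(g-g_E)|\le C_k\,(r_*+s^{-1})\,r_*^{-k}\quad\text{on }\mathcal U,\tag{R1}$$
$$\big|\partial^k\big(g-g_E-(d_xF)^2\big)\big|\le C_k\,e^{-s/2}\kappa^2r_*^{2-k}\quad\text{on }\mathcal U_1.\tag{R2}$$

Here $(d_xF)^2=\theta^2dr^2$. We increase $s_0$ and decrease $r_0$ whenever convenient. In particular, $g$ is uniformly equivalent to $g_E$ on $\mathcal U$.

**Lemma 2.4.** *Let $g$ have a ridge.*

1. *On $\mathcal U_1\cap\{|s-\bar s|\le e^{-\bar s}\}$, estimate (R2) remains valid with $F,\kappa,r_*$ evaluated at $\bar s$ in place of $s$.*
2. *On $\mathcal U_1$, for large $s$, the metric, its curvature and its Weyl tensor $W$ satisfy*
$$|\partial^k(g-g_E)|\le C_k\kappa^2r_*^{2-k},\quad|\mathrm{Rm}|\le C\kappa^2,\quad\operatorname{scal}\ge c\kappa^2,\quad|W|\ge c\kappa^2.\tag{2.4}$$

*Proof.* On $\mathcal U_1$ we have $r_*\le2e^{-s}$. By Lemma 2.2, an $s$-derivative therefore costs a factor $s^{19}\le Ce^{-s/2}r_*^{-1}$. The mean value theorem gives (1), and the upper bounds in (2.4) follow from (2.2).

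For frozen $s$, the metric $g_E+(d_xF)^2$ is that of the graph of $F$. By the Gauss equation,
$$\mathrm{Rm}_{ijkl}=\kappa^2\big(P_{ik}P_{jl}-P_{il}P_{jk}+o(1)\big),\qquad P=0\oplus\big(Q-(1-b)\,\partial r\otimes\partial r\big)\ge0,$$
uniformly as $s\to\infty$. Eigenvectors of $Q$ orthogonal to $\partial r$ are eigenvectors of $P$. Hence $P$ has orthonormal eigenvectors $e_1,\dots,e_4$ with eigenv␣ues $2,1,1,0$, and the bound on $\operatorname{scal}$ follows. The combination of sectional curvatures $K_{12}+K_{34}-K_{14}-K_{23}$ depends only on $W$, and it equals $\kappa^2(1+o(1))$. ∎

### 2.3. Inserting a ridge

Let $(M,g_0)$ be open and of bounded geometry. Choose a minimizing geodesic ray. Fermi coordinates along it form a chart $\{s>0,\ r<3r_0\}$ for some small $r_0$. In this chart $g_0-g_E$ vanishes to second order on the axis, and all its derivatives are bounded. Thus
$$|\partial^k(g_0-g_E)|\le C_kr_*^{2-k}.\tag{2.5}$$
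Let $\zeta=\zeta_1(s-T)\zeta_2(r)$ be a product of fixed cutoffs, equal to $1$ on $\{s\ge T+1,\ r\le r_0\}$ and supported in $\{s\ge T,\ r\le2r_0\}$. Set
$$g=g_0+\zeta\,(d_xF)^2.\tag{2.6}$$

**Proposition 2.5.** *The metric (2.6) has a ridge. With $C$ independent of $T$,*
$$g_0\le g\le(1+CT^{-8})g_0,\qquad\operatorname{scal}(g)\ge\operatorname{scal}(g_0)-CT^{-8}.$$

*Proof.* Conditions (R1) and (R2) and the metric bounds follow from (2.2), (2.3) and (2.5).

Put $\mathfrak h=\zeta(d_xF)^2$ and $g'=g_E+\mathfrak h$. Then $|\partial_s^i\partial_x^k\mathfrak h|\le Cs^{-8}r_*^{-k}$. In the coordinate formula for the scalar curvature, each term involving both $g_0-g_E$ and $\mathfrak h$ is $O(s^{-8})$, by (2.5). Hence
$$\operatorname{scal}(g)=\operatorname{scal}(g_0)+\operatorname{scal}(g')+O(s^{-8}).$$
Write $g'=ds^2+g'_s$. Then
$$\operatorname{scal}(g')=\operatorname{scal}(g'_s)+O\big(|\partial_s^2\mathfrak h|+|\partial_s\mathfrak h|^2\big)=\operatorname{scal}(g'_s)+O(s^{-8}).$$
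For $r\le r_0$, the slice $g'_s$ is the graph of the convex function $\zeta_1^{1/2}F$, so its scalar curvature is nonnegative. For $r\ge r_0$ its curvature is $O(s^{-8})$. ∎

The curvature of $g$ is unbounded. Bounded geometry is restored by a conformal change.

**Proposition 2.6.** *If the metric (2.6) has uniformly positive scalar curvature, then it is conformal to a metric of bounded geometry and uniformly positive scalar curvature.*

*Proof.* With $\gamma=(m-2)/2$ we compute
$$-\Delta_xr_*^{-\gamma}=\gamma r_*^{-\gamma-4}\Big(\frac{m-4}2|x|^2+(m-1)\ell^2\Big),\qquad|\partial_s^2r_*^{-\gamma}|\le Cs^{38}\ell^2r_*^{-\gamma-2}.$$
Moreover $|\partial^kr_*|\le C_kr_*^{1-k}$. By (R1), there is a smaller tube $\mathcal U'=\{s>s_1,\ r<r_1\}$ on which $-\Delta_gr_*^{-\gamma}\ge c\,r_*^{-\gamma-2}$.

Let $w=K+\zeta r_*^{-\gamma}$, with a constant $K\ge1$. Outside $\mathcal U'$, both $\zeta r_*^{-\gamma}$ and $L_g(\zeta r_*^{-\gamma})$ are bounded. Also $L_gK\ge cK$ and $\gamma p=\gamma+2$. For large $K$ we therefore get $L_gw\ge c'w^p$ on $M$, with $c'>0$. So $\check g=w^{4/(m-2)}g$ has uniformly positive scalar curvature. It is complete because $\check g\ge g_0$.

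On $\mathcal U'$, the metric $\check g$ is comparable to $r_*^{-2}g_E$. On each ball $B(z,cr_*(z))$ rescaled to unit size, it is uniformly elliptic, with uniform bounds on all derivatives. Outside $\mathcal U'$ the same holds in normal charts of $g_0$. Hence $\check g$ has bounded geometry. ∎

## 3. Conformal metrics with almost constant scalar curvature

We place small bubbles on a net and prescribe the right-hand side of the equation on their cores. Outside the cores the equation can be solved exactly by barriers. For related flexibility in the Euclidean prescribed curvature problem, see [TaZh03].

*Proof of Theorem 1.1.* On $\mathbb R^m$ let $U=\langle y\rangle^{2-m}$ and $Z=\langle y\rangle^{1/4}U$. With $a=m(m-2)$ and some $c_0>0$,
$$-\Delta U=aU^p,\qquad-\Delta Z\ge2c_0\langle y\rangle^{-2}Z.$$
Put $U_\pm=U\pm Z/\Lambda$ and $D=c_0\Lambda^{-1}\langle y\rangle^{-2}Z$. We have $U^p=\langle y\rangle^{-17/4}Z$ and $Z^p\le\langle y\rangle^{-3}Z$. For large $\Lambda$ this gives
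$$2^paU_+^p\le D\quad\text{for }|y|\ge\Lambda.\tag{3.1}$$

Choose a small $r_0>0$ and a maximal $2r_0$-separated set $\{x_i\}\subset M$. On $B(x_i,r_0)$ use normal coordinates $\lambda y$, and write $f^\lambda=\lambda^{-(m-2)/2}f(y)$. For the radial functions $f=U,Z$,
$$|L_gf^\lambda-\lambda^{-2}(-\Delta f)^\lambda|\le Cf^\lambda.$$
For $|y|\le r_0/\lambda$ and $\lambda\le r_0$ we have $\lambda^2U_+\le C(r_0^2+\Lambda\lambda^{1/4})D$. Taking first $r_0$ and then $\lambda$ small, we get
$$\lambda^2L_gU_+^\lambda\ge(aU^p+D)^\lambda,\qquad\lambda^2L_gU_-^\lambda\le(aU^p-D)^\lambda.\tag{3.2}$$

Let $\zeta$ be a cutoff equal to $1$ on the sets $\{|y|\le\Lambda\}$ and supported in the sets $\{|y|\le2\Lambda\}$. Consider
$$L_gu=a\zeta(U^\lambda)^p+a(1-\zeta)u^p.\tag{3.3}$$
Fix $\mu>0$ so small that $L_g\mu\ge2^{p+1}a\mu^p$. Put $\bar u=\mu+\sum_i\phi_iU_+^\lambda$, where $\phi_i$ is a standard cutoff on $B(x_i,r_0)$ equal to $1$ on $B(x_i,r_0/2)$.

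On the smaller balls, $\bar u$ is a supersolution of (3.3), by (3.1) and (3.2). Outside them, $\bar u\to\mu$ uniformly in $C^2$ as $\lambda\to0$. So $\bar u$ is a supersolution on $M$ for small $\lambda$. Zero is a subsolution. Monotone iteration on an exhaustion of $M$, together with the strong maximum principle, gives a smooth solution with $0<u\le\bar u$.

By (3.1) and (3.2), $L_gU_-^\lambda\le a\zeta(U^\lambda)^p\le L_gu$. For small $\lambda$, the set $\{U_-^\lambda>0\}$ is relatively compact in $B(x_i,r_0)$. The maximum principle gives $u\ge U_-^\lambda$. Consequently $|u/U^\lambda-1|\le C\Lambda^{-3/4}$ on $\operatorname{supp}\zeta$ when $\lambda$ is small, and
$$\frac{L_gu}{au^p}=\zeta\,(U^\lambda/u)^p+1-\zeta=1+O(\Lambda^{-3/4})\quad\text{on }M.$$
The net is $2r_0$-dense, so the Harnack inequality gives $\inf u>0$. Schauder estimates bound all derivatives of $u$. For large $\Lambda$, a constant multiple of $u^{4/(m-2)}g$ has the required properties. ∎

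## 4. Elliptic estimates and bubbles

In §§4–8, $g$ has a ridge and $u>0$ solves (1.2) on $\mathcal U$ with constant $S$. After scaling, $S\in\{0,\pm m(m-1)\}$. All balls are Euclidean coordinate balls.

**Lemma 4.1.** *Suppose $B(z_0,2\rho)\subset\mathcal U_1$ and $|S|u^{p-1}\le K\rho^{-2}$ on this ball. Let $d(z)=\min\{\rho,|x|\}$. For $z\in B(z_0,\rho)$ off the axis,*
$$|\partial^ku(z)|\le C_k\,u(z)\,d(z)^{-k},\qquad\sup_{B(z_0,\rho)}u\le C\big(\rho/d(z)\big)^Cu(z).$$
*The constants depend only on $K$ and $g$.*

*Proof.* On $B(z,d(z)/8)$ rescaled to unit size, the equation has uniformly controlled coefficients. The Harnack inequality and Schauder estimates give the first bound.

Two points $z,z'\in B(z_0,3\rho/2)$ off the axis can be joined by a chain of at most $C\big(1+\log\frac\rho{d(z)}+\log\frac\rho{d(z')}\big)$ such balls. Hence
$$u(z')\le C\big(\rho/d(z')\big)^C\big(\rho/d(z)\big)^Cu(z).$$
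For small $q>0$, this bounds the $L^q$ mean of $u$ on $B(z_0,3\rho/2)$ by $C(\rho/d(z))^Cu(z)$. Since $\operatorname{scal}(g)\ge0$ on $\mathcal U_1$, we have $-\Delta_gu\le C\rho^{-2}u$. The local maximum estimate for subsolutions holds for every $q>0$ [HaLi11, Theorem 4.1], and it gives the second bound. ∎

Consider points $z_j=(s_j,x_j)$ and scales $\lambda_j>0$ with
$$s_j\to\infty,\qquad|x_j|+\lambda_j=o(e^{-2s_j}).\tag{4.1}$$
In the coordinates $z=z_j+\lambda_jy$ put
$$g_j=\lambda_j^{-2}g,\qquad u_j=\lambda_j^{(m-2)/2}u,\qquad v_j=u_j^{-2/(m-2)}.$$
We pass to subsequences without comment. The axis becomes a line $\mathcal A_j$, and $\mathcal A_j\to\mathcal A_\infty$, which is a line or is empty. By (2.4), $g_j\to g_E$ uniformly, and smoothly off $\mathcal A_\infty$.

We say that rescaled solutions *converge* on an open set if they are locally uniformly bounded there and converge smoothly off $\mathcal A_\infty$. Every locally bounded sequence has a convergent subsequence. The limit solves the Euclidean equation across $\mathcal A_\infty$ too, since a line has zero capacity.

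**Definition 4.2.** Let $S\ne0$. A *bubble* is a sequence $(z_j,\lambda_j)$ satisfying (4.1) for which $u_j$ converges on $\mathbb R^m$ to a limit $U\not\equiv0$.

For $S<0$ there are no bubbles, by the Keller–Osserman theorem. For $S=m(m-1)$, the classification of Caffarelli, Gidas and Spruck [CGS89] gives
$$V:=U^{-2/(m-2)}=\frac{\mu^2+|y-y_0|^2}{2\mu}$$
for some $\mu>0$ and $y_0\in\mathbb R^m$. Thus $\hat g=V^{-2}g_E$ is the unit round metric. Each bubble carries the $\tilde g$-volume $\omega:=\operatorname{vol}(\mathbb S^m)$.

**Lemma 4.3.** *Let $S\neq0$, let $(z'_j,\rho_j)$ satisfy (4.1), and suppose $v(z'_j)=o(\rho_j)$. Then there is a bubble with $|z_j-z'_j|+\lambda_j=o(\rho_j)$.*

*Proof.* Put $\rho'_j=(\rho_jv(z'_j))^{1/2}$. Let $z_j$ maximize $(\rho'_j-|z-z'_j|)/v(z)$ on $B(z'_j,\rho'_j)$, and set $\lambda_j=v(z_j)\le v(z'_j)$. Then $u_j(0)=1$, and $u_j\le2^{(m-2)/2}$ on balls whose radii tend to infinity. The limit is nonzero by Lemma 4.1. ∎

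## 5. Approximate dilations

Let $\dot W$ denote the linearization of the $(1,3)$ Weyl tensor at a conformally flat metric. For a bubble put
$$d_j(y)=\min\{\langle y\rangle,\operatorname{dist}(y,\mathcal A_j)\}.$$
The next proposition says that, seen from any bubble, the metric is to leading order a homogeneous perturbation $h$ of flat space which grows under dilation.

**Proposition 5.1.** *Let $(z_j,\lambda_j)$ be a bubble. After possibly replacing $z_j$ by its projection to the axis, at distance $O(\lambda_j)$, set*
$$\kappa_j=\kappa\big(s_j,r(x_j)+\lambda_j\big),\qquad\eta_j=\kappa_j^2\lambda_j^2,\qquad R_j=s_j^4\,\eta_j^{-9/20}.$$
*There are numbers $0<\delta_j\le2\eta_j$, vector fields $X_j$ and a symmetric tensor $h$ with the following properties, where $k_j=\delta_j^{-1}(\mathcal L_{X_j}g_j-2g_j)$.*

1. *$R_j\to\infty$, $\ \lambda_jR_j\le s_j^4/\kappa_j$, and $R_j^{-4.9}=o(\eta_j\delta_j)$.*
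2. *Uniformly on $B_{R_j}$,*
$$|X_j-y|=o(|y|),\qquad|\mathrm{Ric}(g_j)|\le C\eta_j\langle y\rangle^2d_j^{-2},\qquad|k_j|\le C\langle y\rangle^3d_j^{-1}.$$
3. *Locally uniformly off $\mathcal A_\infty$, we have $k_j\to h$ and $\eta_j^{-1}W(g_j)\to\dot W(h)\not\equiv0$. Either $h$ is a homogeneous quadratic polynomial, or $h=r^{2\beta}dr^2$ with $0\le\beta\le1$.*

*Proof.* We have $\eta_j\le s_j^{-8}$ and $\lambda_jR_j\le s_j^4/\kappa_j=o(e^{-s_j})$, by (2.3). So $B_{R_j}$ lies in a part of $\mathcal U_1$ where Lemma 2.4 allows us to freeze $s=s_j$. Our choice of $\delta_j$ will satisfy $\delta_j\ge s_j^{-19}\eta_j$. This implies (1), since $R_j^{-4.9}=s_j^{-19.6}\eta_j^{2.205}$.

The function $a_j(y)=r_*/\lambda_j$ is $1$-Lipschitz and satisfies $a_j\ge d_j$. The monotonicity of $\kappa$ and of $\kappa r$ gives
$$\kappa\le C\kappa_j\Big(1+\frac{a_j(0)+1}{a_j}\Big)\le C\kappa_j\Big(1+\frac{\langle y\rangle}{a_j}\Big).$$
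By (2.4), this yields the Ricci bound in (2), and also
$$|\partial^k(g_j-g_E)|\le C_k\,\eta_j\,(a_j+\langle y\rangle)^2a_j^{-k}.\tag{5.1}$$

*Case 1: $a_j(0)\to\infty$.* Let $\Gamma$ denote the Christoffel symbols of $g_j$. Put
$$X_j=y-\tfrac12\Gamma(0)(y,y),\qquad\delta_j=2\eta_j.$$
For $|y|\le a_j(0)/2$ we have $|\partial g_j|\le C\eta_ja_j(0)\le Cs_j^{-4}\eta_j^{1/2}$, by Lemma 2.2. Hence $|\Gamma(0)|R_j\to0$ and $|\Gamma(0)|^2=o(\eta_j)$. Treating $|y|\le a_j(0)/2$ and $|y|\ge a_j(0)/2$ separately, we get from (5.1)
$$|\Gamma(y)-\Gamma(0)|\le C\eta_j\langle y\rangle^2d_j^{-1}.$$
Now (2) follows from the identity
$$\nabla X_j-\mathrm{Id}=\big(\Gamma(y)-\Gamma(0)\big)(X_j,\cdot)+\Gamma(0)(X_j-y,\cdot).\tag{5.2}$$

On compact sets, $|\partial^2g_j|\le C\eta_j$ and $|\partial^3g_j|+|\partial g_j|^2=o(\eta_j)$. Thus $\eta_j^{-1}\partial^2g_j\to\partial^2h$ for a homogeneous quadratic $h$, and $\eta_j^{-1}W(g_j)\to\dot W(h)$. This limit is nonzero by (2.4). Symmetrizing (5.2) gives $k_j\to\frac12\,y\cdot\partial h=h$.

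*Case 2: $a_j(0)$ is bounded.* Move $z_j$ to the axis. Then $a_j\le C\langle y\rangle$. Put $\theta_j(r)=\theta(s_j,\lambda_jr)$ and $b_j(r)=b(s_j,\lambda_jr)$. We have $\eta_j=\theta_j(1)^2$ and
$$g_j=g_E+\theta_j^2dr^2+\mathcal E_j,\qquad|\partial^k\mathcal E_j|\le C_ke^{-s_j/2}\eta_j\langle y\rangle^2d_j^{-k}.$$
Take $X_j=y$ and $\delta_j=2b_j(1)\eta_j$. Then
$$\mathcal L_{X_j}g_j-2g_j=2b_j\theta_j^2dr^2+y\cdot\partial\mathcal E_j.$$
Since $b_j(1)\ge s_j^{-19}$ and $|r\partial_rb_j|\le Cs_j^{-20}$,
$$|b_j(r)/b_j(1)-1|\le Cs_j^{-1}|\log r|.$$
Let $\beta=\lim b_j(1)$. Then $\theta_j^2/\eta_j\to r^{2\beta}$ smoothly on $\{r>0\}$. Hence both $k_j$ and $\eta_j^{-1}(g_j-g_E)$ converge smoothly to $h=r^{2\beta}dr^2$ off the axis. Applying (2.4) at $r=1$ gives $\dot W(h)\not\equiv0$.

Finally, $b_j\theta_j^2\le b_j(1)\eta_jr^2$ for $r\ge1$, and $b_j\theta_j^2\le Cb_j(1)\eta_j(1+|\log r|)$ for $r\le1$. These give the bound on $k_j$ in (2). ∎

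## 6. Isolated bubbles

### 6.1. A linear lemma on the sphere

With suitable sign conventions, the second Bianchi identity reads
$$\operatorname{div}W=\frac{m-3}{m-2}\,d^\nabla\Big(\mathrm{Ric}-\frac{\operatorname{scal}}{2(m-1)}\,g\Big).\tag{6.1}$$
We refer to [Bes87] for this and for the standard variational formulas used below.

**Lemma 6.1.** *Let $(\mathbb S^m,\hat g)$ be the unit sphere and let $Z\subset\mathbb S^m$ be a circle or a point. Let $\hat h\in H^1$ and $e\in H^{-1}$ be symmetric two-tensors. Suppose that $e$ is trace-free, that $\dot W(\hat h)\not\equiv0$, and that*
$$\operatorname{div}\dot W(\hat h)=\tfrac{m-3}{m-2}\,d^\nabla e\quad\text{on }\mathbb S^m\setminus Z.$$
*Then $\langle e,\hat h\rangle>0$.*

*Proof.* Decompose $\hat h=\tau+\mathcal L_Y\hat g+f\hat g$, with $Y\in H^2$, $f\in H^1$, and $\tau\in H^1$ trace-free and divergence-free. Then $\dot W(\tau)=\dot W(\hat h)$, so $\tau\ne0$.

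In the direction $\tau$, the scalar curvature has zero variation. The variation of the trace-free Ricci tensor is
$$e_0=\tfrac12(\nabla^*\nabla+2)\tau,$$
which is again trace-free and divergence-free. By the linearization of (6.1), the distribution $d^\nabla(e-e_0)\in H^{-2}$ is supported in $Z$. It vanishes because $Z$ has codimension greater than four.

So $B=e-e_0$ is a trace-free Codazzi tensor on $\mathbb S^m$. It satisfies $\nabla^*\nabla B+mB=0$ and is therefore zero. We conclude that
$$\langle e,\hat h\rangle=\langle e_0,\tau\rangle=\frac12\int_{\mathbb S^m}|\nabla\tau|^2+2|\tau|^2>0.\qquad∎$$

### 6.2. The Obata and Pohozaev identities

**Proposition 6.2.** *Let $(z_j,\lambda_j)$ be a bubble, and let $\sigma_j=o(e^{-2s_j})$ satisfy $\sigma_j/\lambda_j\to\infty$. Assume*
$$|z-z_j|\le Cv(z)\quad\text{on }B(z_j,3\sigma_j).\tag{6.2}$$
*Then, along a subsequence:*

1. *$\sigma_j\le s_j^4/\kappa\big(s_j,r(x_j)+\lambda_j\big)$.*
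2. *$\operatorname{vol}_{\tilde g}B(z_j,\sigma_j)\to\omega$, and $\sigma_j^{(m-2)/2}u(z_j+\sigma_jy)\to0$ on $B_2\setminus\{0\}$.*
3. *Suitable positive multiples of $u(z_j+\sigma_jy)$ converge on $B_2\setminus\{0\}$ to $\alpha|y|^{2-m}+H$, where $\alpha>0$, $H$ is harmonic on $B_2$, and $H(0)\le0$.*

*Proof.* We use the centres and notation of Proposition 5.1. Let $N_j=\sigma_j/\lambda_j$, and let $\bar u_j(\rho)$ be the mean of $u_j$ on $\{|y|=\rho\}$. By (6.2), $\langle y\rangle\le Cv_j$ on $B_{2N_j}$. Lemma 4.1 gives
$$|\partial^kv_j|\le C_kv_jd_j^{-k}\ \text{ on }B_{N_j},\qquad\sup_{|y|=\rho}u_j\le C\bar u_j(\rho)\ \text{ for }1\le\rho\le N_j.\tag{6.3}$$
We also use repeatedly that, for $k\le4$ and $\rho\ge1$,
$$\int_{B_\rho\setminus B_{\rho/2}}d_j^{-k}\le C\rho^{m-k},\tag{6.4}$$
and that these powers of $d_j$ are uniformly integrable on bounded sets.

*Step 1: decay up to a stopping radius.* Put $\gamma=(m-2)(1-\frac1{20m})$. For a large fixed $\rho_0$, the inequality
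$$\bar u_j(\rho)\le2^{-\gamma}\,\bar u_j(\rho/2)\tag{6.5}$$
holds strictly for all $\rho\ge\rho_0$ with $U$ in place of $u_j$. Let $\rho_j\le\min\{N_j,R_j\}$ be maximal such that (6.5) holds on $[\rho_0,\rho_j]$. Then $\rho_j\to\infty$. Iterating (6.5) and using (6.3), we get $u_j\le C\langle y\rangle^{-\gamma}$ on $B_{\rho_j}$. Hence
$$v_j^{-k}\le C\langle y\rangle^{-2k+0.1}\quad\text{on }B_{\rho_j},\qquad0\le k\le m.\tag{6.6}$$

In particular $\rho_j^2\,\bar u_j(\rho_j)^{p-1}\to0$. By Lemma 4.1 and Bôcher's theorem, $u_j(\rho_jy)/\bar u_j(\rho_j)$ converges on $B_2\setminus\{0\}$ to a positive harmonic function
$$G=\alpha|y|^{2-m}+H,$$
with $H$ harmonic on $B_2$. The means of $G$ satisfy (6.5) on $(0,1]$, so $\alpha>0$.

We claim that $H(0)\le0$, and that $\rho_j<R_j$ for large $j$. Steps 2 and 3 prove this by contradiction.

*Step 2: the boundary terms.* The trace-free Ricci tensor of $\tilde g=v_j^{-2}g_j$ is
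$$E_j=\mathring{\mathrm{Ric}}(g_j)+(m-2)\,v_j^{-1}\mathring\nabla^2v_j,\tag{6.7}$$
where a ring denotes the trace-free part. Since $\tilde g$ has constant scalar curvature, $T_j=v_j^{2-m}E_j$ is trace-free and divergence-free with respect to $g_j$.

Fix a smooth nonincreasing function $\zeta$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. Let $\zeta_j=\zeta(|y|/(\epsilon\rho_j))$, with $0<\epsilon\le1$ fixed below. For every vector field $X$,
$$\int\zeta_j\langle T_j,\nabla X\rangle=-\int T_j(X,\nabla\zeta_j)=:\mathcal F_j(X),\tag{6.8}$$
with all quantities taken with respect to $g_j$. If the claim fails, we can choose $\epsilon$ so that
$$\mathcal F_j(X_j)\le o(\eta_j\delta_j),\qquad\mathcal F_j(\nabla v_j)\le o(\eta_j\delta_j).\tag{6.9}$$
To see this, note that (2.4) and (6.3) imply
$$|T_j|\le Cv_j^{2-m}d_j^{-2},\qquad|T_j||\nabla v_j|\le Cv_j^{3-m}d_j^{-3}.\tag{6.10}$$

If $\rho_j=R_j$ along a subsequence, take $\epsilon=1$. By (6.4), (6.6) and (6.10), both fluxes are $O(R_j^{2.1-m})=O(R_j^{-4.9})$. This gives (6.9).

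If $H(0)>0$, let $v_G$ and $T_G$ be the corresponding quantities for $G$ and $g_E$. Then
$$v_G=\alpha^{-2/(m-2)}\Big(|y|^2-\frac{2H(0)}{(m-2)\alpha}|y|^m+O(|y|^{m+1})\Big).$$
With $\nu=y/|y|$, it follows that $|T_G|=O(|y|^{-m})$ and
$$T_G(\nu,\nu)=-2(m-1)(m-2)\,\alpha H(0)\,|y|^{-m}+O(|y|^{1-m}).$$
So $T_G(y,\nu)$ and $T_G(\nabla v_G,\nu)$ are negative for $0<|y|\le\epsilon$, if $\epsilon$ is small. After rescaling by $\rho_j$ and multiplying by positive constants, the two fluxes converge to those of $G$. Here (6.10) provides uniform integrability near the axis. Both fluxes are therefore negative for large $j$, and (6.9) holds again.

*Step 3: the interior terms.* Taking $X=\nabla v_j$ in (6.8) and using (6.7), we get Obata's identity
$$\int\zeta_jv_j^{3-m}\big\langle E_j,\ E_j-\mathring{\mathrm{Ric}}(g_j)\big\rangle=(m-2)\,\mathcal F_j(\nabla v_j).$$
By the Cauchy–Schwarz inequality, Proposition 5.1, (6.6) and (6.9),
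$$\int\zeta_jv_j^{3-m}|E_j|^2\le C\eta_j^2\int_{\mathbb R^m}\langle y\rangle^{10.1-2m}d_j^{-4}+o(\eta_j^2)\le C\eta_j^2.$$
The last step uses $m\ge7$: by (6.4), the dyadic annulus of radius $\rho$ contributes $O(\rho^{6.1-m})$. Hence
$$\eta_j^{-1}\zeta_j^{1/2}v_j^{(3-m)/2}E_j\rightharpoonup V^{(3-m)/2}e\quad\text{weakly in }L^2(\mathbb R^m),$$
for a trace-free tensor $e$.

Similarly, $\zeta_jv_j^{1-m}|k_j|^2\le C\langle y\rangle^{8.1-2m}d_j^{-2}$. Thus $\zeta_j^{1/2}v_j^{(1-m)/2}k_j\to V^{(1-m)/2}h$ strongly in $L^2(\mathbb R^m)$. Now take $X=X_j$ in (6.8). With $\hat g=V^{-2}g_E$ and $\hat h=V^{-2}h$, we obtain
$$\frac{2\mathcal F_j(X_j)}{\eta_j\delta_j}\longrightarrow\int_{\mathbb R^m}V^{2-m}\langle e,h\rangle\,dy=\int_{\mathbb S^m}\langle e,\hat h\rangle_{\hat g}\,d\mathrm{vol}_{\hat g}.\tag{6.11}$$

We check the hypotheses of Lemma 6.1 with $Z=\mathcal A_\infty\cup\{\infty\}$.

- Both forms of $h$ in Proposition 5.1 satisfy $\int V^{2-m}\big(|\partial h|^2+\langle y\rangle^{-2}|h|^2\big)\,dy<\infty$, since $m>6$. Hence $\hat h\in H^1(\mathbb S^m)$.
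- We have $\int V^{-1}|e|_{\hat g}^2\,d\mathrm{vol}_{\hat g}<\infty$, and $V^{-1}$ is comparable to the squared distance from $\infty$. By Hardy's inequality $e\in H^{-1}(\mathbb S^m)$, and the integral in (6.11) is the duality pairing.
- Off $Z$, the metrics $v_j^{-2}g_j$ converge smoothly to $\hat g$. Apply (6.1) to them, divide by $\eta_j$, and pass to the limit in distributions. The conformal invariance of $W$ and Proposition 5.1(3) give the required equation, with $\dot W(\hat h)\not\equiv0$.

The limit in (6.11) is therefore positive. This contradicts (6.9) and proves the claim.

*Step 4: conclusion.* Since $\alpha>0$ and $H(0)\le0$, the means of $G$ satisfy (6.5) strictly at $\rho=1$. By maximality, $\rho_j=\min\{N_j,R_j\}$. Thus $\rho_j=N_j<R_j$, which gives (1) and (3). Statement (2) follows from (6.6) and Lemma 4.1. ∎

## 7. Uniform estimates along a ridge

**Theorem 7.1.** *There is a constant $C$ such that $u\le e^{Cs}$ on $\mathcal U_5$ for large $s$.*

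*Proof.* Suppose first that $S=0$. By (R1), the Harnack inequality holds uniformly on the balls $B(z,c|x|)$ with $r\le r_0/2$. A point with $|x|=e^{-5s}$ is joined to a fixed point by $O(s)$ such balls, first moving away from the axis and then parallel to it. So $u\le e^{Cs}$ at such points. Lemma 4.1 extends the bound to $\mathcal U_5$.

Now let $S\ne0$. We show that $v\ge e^{-5s}$ on $\mathcal U_5$ for large $s$. Otherwise Lemma 4.3 produces a bubble $(z_j,\lambda_j)$ with
$$|x_j|+\lambda_j=o(e^{-4s_j}).\tag{7.1}$$
This is impossible for $S<0$, so assume $S=m(m-1)$.

*Step 1: small volume implies isolation.* Consider any bubble, and radii $\sigma_j=o(e^{-2s_j})$ with $\sigma_j/\lambda_j\to\infty$. We claim that
$$\operatorname{vol}_{\tilde g}B(z_j,4\sigma_j)\le\tfrac32\omega\tag{7.2}$$
implies (6.2). If not, there are $z'_j\in B(z_j,3\sigma_j)$ with $v(z'_j)=o(|z'_j-z_j|)$. Since the $u_j$ are locally bounded, $|z'_j-z_j|/\lambda_j\to\infty$. Lemma 4.3 with $\rho_j=|z'_j-z_j|$ then gives a second bubble, disjoint from the first. The two carry volume $2\omega$, contrary to (7.2).

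*Step 2: choice of scale.* For the bubble (7.1), the radius $e^{-7s_j/2}$ violates Proposition 6.2(1), by (2.3). So (7.2) fails for this radius.

Define $\sigma(z)$ by $\operatorname{vol}_{\tilde g}B(z,\sigma(z))=\frac32\omega$. This is a positive $1$-Lipschitz function on the closure of $B(z_j,e^{-3s_j})$, and $\sigma(z_j)\le4e^{-7s_j/2}$. Let $o_j$ maximize $(e^{-3s_j}-|z-z_j|)/\sigma(z)$ on this ball. Then
$$\sigma\ge\tfrac12\sigma(o_j)\quad\text{on }B\big(o_j,K_j\sigma(o_j)\big),\qquad K_j\to\infty.$$
Rescale about $o_j$ by $\sigma(o_j)$, and call the rescaled solutions $\hat u_j$. The unit ball now has $\tilde g$-volume $\frac32\omega$. Every ball of radius $\frac12$ centred in $B_{K_j}$ has $\tilde g$-volume at most $\frac32\omega$.

*Step 3: the concentration set.* If the $\hat u_j$ are unbounded on a compact set, Lemma 4.3 gives a bubble that shrinks to a point of this set. Each such point carries volume at least $\omega$, so any two are at distance at least $1$. By a diagonal argument, we obtain a discrete set $\mathcal S\subset\mathbb R^m$ of such points, with $\hat u_j$ locally bounded off $\mathcal S$.

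The set $\mathcal S$ is not empty. Otherwise $\hat u_j$ would converge to an entire solution of volume at least $\frac32\omega$, contrary to [CGS89].

By Step 1, Proposition 6.2 applies at each point of $\mathcal S$ with radius $\sigma(o_j)/8$. By its part (2) and Lemma 4.1, $\hat u_j\to0$ locally uniformly off $\mathcal S$, and the volume measures converge to $\omega\sum_{q\in\mathcal S}\delta_q$. The unit ball has volume $\frac32\omega$, so $\mathcal S$ contains at least two points.

*Step 4: the contradiction.* Divide $\hat u_j$ by its value at a fixed point off $\mathcal S$ and off the limiting axis. By Lemma 4.1, the quotients converge to a positive harmonic function $G$ on $\mathbb R^m\setminus\mathcal S$. By Proposition 6.2(3), near each $q\in\mathcal S$,
$$G=\alpha_q|y-q|^{2-m}+H_q,\qquad\alpha_q>0,\qquad H_q(q)\le0.$$
On the other hand, $G$ is positive and superharmonic on $\mathbb R^m$. The Riesz decomposition gives $G\ge\sum_q\alpha_q|y-q|^{2-m}$. For $q'\ne q$ in $\mathcal S$ it follows that $H_q(q)\ge\alpha_{q'}|q-q'|^{2-m}>0$, a contradiction. ∎

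## 8. Non-existence of complete solutions

**Theorem 8.1.** *Let $m\ge7$ and let $(M,g)$ have a ridge. Every positive solution of (1.2) with constant $S$ satisfies*
$$u(s,0)\le e^{Cs-cs^2}\quad\text{for large }s.$$
*In particular, no metric of constant scalar curvature conformal to $g$ is complete.*

*Proof.* By Theorem 7.1, (2.3) and (2.4), there is $K\ge5$ such that $|S|u^{p-1}\le\frac12\operatorname{scal}(g)$ on $\mathcal U_K$ for large $s$. On that set,
$$\Delta_gu\ge c_1\kappa^2u$$
for some $c_1>0$.

Fix a large $\bar s$. Put $\bar z=(\bar s,0)$ and $B=B(\bar z,e^{-2K\bar s})\subset\mathcal U_K$. With $\rho=|z-\bar z|$ and $\bar\kappa=\kappa(\bar s,\rho)$, define
$$\psi(z)=\int_0^\rho\theta(\bar s,r)^2\,\frac{dr}r.$$
This function is smooth, and it satisfies $|\partial\psi|=\bar\kappa^2\rho$ and $|\partial^2\psi|\le C\bar\kappa^2$.

Since $r\le\sqrt2\rho$, we have $\bar\kappa\le C\kappa$ and $r_*\le C\max\{\rho,\ell(\bar s)\}$ on $B$. Also $\bar\kappa\max\{\rho,\ell(\bar s)\}\le1$. Together with $|\partial g|\le C\kappa^2r_*$, these bounds give
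$$|\Delta_g\psi|+|\nabla\psi|^2\le C\kappa^2\quad\text{on }B.$$
For a small $c_2>0$ independent of $\bar s$, it follows that $\Delta_ge^{c_2\psi}\le c_1\kappa^2e^{c_2\psi}$.

We have $\psi(\bar z)=0$, and $\psi\ge\bar s^2/6$ on $\partial B$ by (2.3). The maximum principle yields
$$u(\bar z)\le e^{-c_2\bar s^2/6}\sup_{\partial B}u\le e^{C\bar s-c_2\bar s^2/6}.$$
Thus $\int^\infty u(s,0)^{2/(m-2)}\,ds<\infty$. The axis leaves every compact set and has finite $\tilde g$-length, so $\tilde g$ is incomplete. ∎

*Proof of Theorem 1.3.* Take $T$ large in Proposition 2.5 and apply Theorem 8.1. ∎

*Proof of Theorem 1.2.* Start with a metric $g_0$ of bounded geometry and uniformly positive scalar curvature. For large $T$, the metric (2.6) has a ridge and uniformly positive scalar curvature. By Proposition 2.6 and Theorem 1.1, it is conformal to a metric $g_1$ of bounded geometry with $1\le\operatorname{scal}(g_1)\le1+\varepsilon$. Theorem 8.1 applies to this conformal class. ∎

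*Proof of Corollary 1.4.* A metric that is a pointwise limit of metrics conformal to $g_1$ is itself conformal to $g_1$. ∎

## 9. Appendix: The Yamabe problem on convex hypersurfaces

We prove Theorem 1.5. Consider the hypersurface of revolution
$$\Sigma_0=\{(t,y)\in(0,\infty)\times\mathbb R^m:\ |y|^2+t^{-1}=1\}.$$
It is diffeomorphic to $\mathbb R^m$ and converges smoothly to a round cylinder as $t\to\infty$. Its metric $g_0$ has bounded geometry. Its second fundamental form $\mathrm{II}_0$ is bounded with all derivatives and satisfies $\mathrm{II}_0\ge ct^{-3}g_0$. Moreover, $m-1$ of its principal curvatures are bounded below by a positive constant.

Take Fermi coordinates $(s,x)$ along a meridian, so that $t=s+O(1)$. With $\zeta$ as in §2.3, put $f=\zeta F$. Let $\Sigma$ be the inward normal graph of $f$ over $\Sigma_0$. For large $T$ it is embedded and complete. Its induced metric is
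$$g=g_0-2f\,\mathrm{II}_0+f^2\,\mathrm{II}_0^2+df^2.\tag{9.1}$$

### 9.1. Curvature of $\Sigma$

By (2.1) and (2.2), we have $|f|+|\partial f|\le Cs^{-4}$, and $\partial^2f\ge-Cs^{-4}g_0$ as quadratic forms.

Let $\xi$ be the inward distance from $\Sigma_0$. Then $\Sigma=\{f-\xi=0\}$. Its second fundamental form $\mathrm{II}$ is the tangential Hessian of $f-\xi$ divided by $|\nabla(f-\xi)|$. Hence
$$|\nabla(f-\xi)|\;\mathrm{II}=\mathrm{II}_0+\partial^2f+O(|f|+|\partial f|)\ge\mathrm{II}_0-Cs^{-4}g_0\ge\tfrac12\mathrm{II}_0$$
for large $T$. All principal curvatures of $\Sigma$ are therefore positive, and $m-1$ of them are uniformly positive. By the Gauss equation, $\Sigma$ has positive sectional curvature and uniformly positive scalar curvature.

### 9.2. The ridge on $\Sigma$

Where $\zeta=1$, formula (9.1) gives
$$g-g_E-(d_xF)^2=(g_0-g_E)-2F\,\mathrm{II}_0+F^2\,\mathrm{II}_0^2+2\,\partial_sF\,ds\,d_xF+(\partial_sF)^2ds^2.$$
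Condition (R1) follows from (2.2) and (2.5). On $\mathcal U_1$, the $k$-th derivatives of the right-hand side are bounded by
$$C_k\big(1+\kappa+s^{19}\kappa^2r_*\big)r_*^{2-k}\le C_ke^{-s/2}\kappa^2r_*^{2-k},$$
by (2.3). This is (R2). So $\Sigma$ has a ridge, and Theorem 8.1 completes the proof of Theorem 1.5. ∎
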